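\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\False}{\mathit{False}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\comp}{\rightsquigarrow}
\newcommand{\inl}{\mathbf{inl}\,}
\newcommand{\inr}{\mathbf{inr}\,}
\newcommand{\fst}{\mathbf{fst}\,}
\newcommand{\snd}{\mathbf{snd}\,}
\newcommand{\spread}{\mathbf{spread}}
\newcommand{\decide}{\mathbf{decide}}
\newcommand{\letin}[3]{\mathbf{let}\ #1:=#2\ \mathbf{in}\ #3}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ck}{\mathit{ck}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\begin{document}

\title{\textbf{Completeness of Intuitionistic First-Order Logic\\ for Uniform Evidence with Empty Falsity}}
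\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that a sentence of \emph{intuitionistic first-order logic, iFOL}, is provable if and only if one program is evidence for it in all structures, with $\False$ interpreted as the \emph{empty} type. Constable and Bickford gave such an equivalence for minimal logic and reached iFOL through Friedman's $A$-translation. Here no translation is needed. The theorem holds over every \emph{full} computation system, one that is closed under adding oracle tables and convergence tests, and every system has a full extension. The proof is classical.\\

\noindent Some hypothesis on the system is necessary. Completeness fails over every effective system, even for minimal logic, and it fails for iFOL over finitary systems with all choice sequences. If the domains are required to be countable, the logic of a full system is exactly iFOL with the double negation shift.\\

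\noindent For propositional logic no hypothesis is needed. We show, intuitionistically and without the Fan Theorem, that it is complete with empty falsity over every system, including the pure lazy $\lambda$-calculus. The corresponding statement for Kleene realizability is false.
\end{abstract}

\section{Introduction}

\subsection{Overview}

\paragraph{the empty type} In the Brouwer--Heyting--Kolmogorov semantics a formula denotes the type of its evidence, and $\False$ has no evidence. Constable and Bickford \cite{CB} call a sentence \emph{uniformly valid} if a single untyped term is evidence for it in every structure. Their main theorem identifies uniform validity with provability for sentences that do not contain $\False$. For a general sentence $\psi$ they conclude that $\psi$ is provable exactly when its translation $\psi^A$ is uniformly valid. The translation replaces the empty type by an arbitrary one, so this does not say which sentences are uniformly valid when negation has its intended meaning. That is the question we study.

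The difficulty is that evidence for a negation carries no information. If a type is empty then every term is evidence for its negation, and there is no proof to be read off from the term. To show that an unprovable negation $\neg\varphi$ is not uniformly valid, we must produce evidence for $\varphi$ in some structure, knowing only that $\varphi$ is intuitionistically consistent. Such a $\varphi$ need not have a classical model. An example is $\neg\forall x.\,(P(x)\vee\neg P(x))$.

\paragraph{open-ended computation} The answer depends on the programs that may serve as evidence. Computational type theory is meant to remain true when its programming language is extended \cite{Howe}, and \cite{CB} uses this freedom in applying the Fan Theorem to freely chosen models. We make the permitted extensions precise. There are \emph{tables}, which act as oracles, and \emph{guards}, which return a fixed term provided that their argument passes a set of convergence tests. In \cite{CB} an argument of function type is tested by running it on every point of a finite domain. A guard can do the same on an infinite domain. Neither kind of operator can inspect the code of a function.

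\paragraph{refuting evidence} Our basic step takes a term and a goal that does not follow from the current theory. It runs the term symbolically and enlarges the theory until the term is certain to fail a test for that goal. We apply this step to every term of the system. Each new element of the domain carries a table that tells the evidence built earlier how to treat it. The result is a structure in which the sentences having evidence form a maximal intuitionistically consistent theory. A universal sentence can lack evidence there although each of its instances has some.

\subsection{Background}

\paragraph{Realizability} Kleene's realizability is not complete for intuitionistic logic. Rose \cite{Rose} found an unprovable propositional formula with a uniform realizer, and Plisko \cite{Plisko} showed that the realizable predicate formulas do not form an arithmetical set. In the propositional case the positive fragment is intuitionistic and the excess comes from negation; see \cite{OV} for a recent account.

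\paragraph{Previous completeness theorems} The completeness theorems we know for evidence semantics change the meaning of falsity, or combine realizability with possible worlds, or restrict the evidence. In L\"auchli's theorem \cite{Lau} falsity may have evidence. Van Oosten \cite{vO} and Passmann \cite{Pass} use realizability over Beth models. Barenbaum \cite{Bar} proves completeness for implicational, second-order and higher-order logic when the evidence is pure and normalizing. We keep the ordinary clauses, with no possible worlds in the semantics, and put no restriction on the evidence term.

\paragraph{Sources of the method} Our symbolic computation follows the derivation rules of \cite{CB}, read as a search for a refutation. Our checkers and canonical evidence extend the retractions and tight functions of that paper. The same mutual recursion appears in normalization by evaluation \cite{BS}, and its clauses for implication are those of Barenbaum's verifiers and generators. The theories are built by Henkin's method.

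\subsection{Summary of Results}

\paragraph{Results in this article} Theorem~\ref{thm:main} is completeness of iFOL over full systems. It implies that, over any system, the provable sentences are those having evidence that remains uniform in all extensions. Theorem~\ref{thm:dns} determines the logic of countable structures. The strongest statement one could ask for is completeness over \emph{every} system. Theorem~\ref{thm:prop} proves this for propositional logic, and Theorem~\ref{thm:fail} disproves it for first-order logic.

\paragraph{Discussion} For sentences without $\False$, Theorem~\ref{thm:main} is the equivalence of \cite{CB}, read over full systems. We do not use their theorem, and we do not reprove it for a finitary system or in an intuitionistic metatheory. The abstract of \cite{CB} also asserts that uniform validity passes from $\psi$ to $\psi^A$, which would remove the translation, but the text does not prove this. Over the systems of Theorem~\ref{thm:fail}(2), that assertion and completeness for minimal logic cannot both hold.

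Our first-order theorem uses classical logic and non-effective operators. Theorem~\ref{thm:fail}(1) shows that something non-effective is required, and Observation~\ref{obs:mp} shows that Markov's Principle is required. We do not know whether a system without infinite guards can be complete.

\section{The main theorems}

Formulas are built from relation symbols and $\False$ by $\wedge,\vee,\imp,\forall,\exists$, without equality or function symbols. We write $\neg A$ for $A\imp\False$, and we do not count $\False$ as atomic. The symbol $\vdash$ denotes derivability in the usual intuitionistic calculus, in which domains are inhabited. We work in ZFC unless we say otherwise.

\begin{definition}
A \emph{computation system} $\C$ has a set of \emph{tokens} $k$ and a set of \emph{operators} $o$. Its terms are
\begin{align*}
t::={}& x\mid k\mid o\mid \lambda x.t\mid t\,t\mid\pair tt\mid\inl t\mid\inr t\\
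&\mid\spread(t;x,y.t)\mid\decide(t;x.t;y.t)\mid\letin xtt .
\end{align*}
Each operator has a definition of one of two kinds. Definitions may be mutually recursive.
\begin{enumerate}
\item A \emph{table} $\tau$ has a closed term $\tau[k]$ for each $k$ in some set of tokens, and a closed \emph{default} term that serves as $\tau[k]$ for all other tokens.
\item A \emph{guard} $g$ has a set of closed terms, its \emph{probes}, and a closed term $b_g$, its \emph{body}.
\end{enumerate}
A system \emph{extends} $\C$ if it has the tokens and operators of $\C$, with the same definitions. We write $|\C|$ for the number of closed terms.

The \emph{values} $v$ are the tokens, the operators, and the closed abstractions, pairs and injections. The \emph{steps} on closed terms are
\[
\begin{array}{ll}
(\lambda x.b)\,a\mapsto b[a/x] & \spread(\pair ab;x,y.t)\mapsto t[a/x,b/y]\\
\letin xvb\mapsto b[v/x]\quad & \decide(\inl a;x.s;y.t)\mapsto s[a/x]\\
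\tau\,k\mapsto\tau[k] & \decide(\inr a;x.s;y.t)\mapsto t[a/y]\\
g\,a\mapsto b_g
\end{array}
\]
performed inside an \emph{evaluation context}
\[E::=[\ ]\mid E\,a\mid\tau\,E\mid\spread(E;\dots)\mid\decide(E;\dots)\mid\letin xEb .\]
\end{definition}

A closed term has at most one step. Tables supply arithmetic, equality tests on tokens, and oracles for choice sequences. The system with no tokens or operators is the pure lazy $\lambda$-calculus. We write $I$ for $\lambda x.x$, $\Omega$ for $(\lambda x.xx)(\lambda x.xx)$, $\fst$ and $\snd$ for the projections defined by $\spread$, and $(a;b)$ for $\letin zab$ with $z$ not free in $b$.

\begin{definition}
The \emph{convergent} terms form the least set that contains the values, and contains $t$ whenever $t\mapsto t'$ by a justified step and $t'$ is convergent. A step $E[g\,a]\mapsto E[b_g]$ is \emph{justified} if $p\,a$ is convergent for every probe $p$ of $g$. All other steps are justified. We write $t\comp t'$ if finitely many justified steps lead from $t$ to $t'$. A closed term that is not convergent \emph{diverges}.
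\end{definition}

Thus probes affect whether a term converges, but never its value. For terms of $\C$ these notions are the same in every extension of $\C$.

\begin{definition}
A \emph{type} $T$ over $\C$ is a symmetric and transitive relation $t=s\in T$ on closed terms such that, whenever $t\comp t'$, we have $t=s\in T$ iff $t'=s\in T$. We write $t\in T$ for $t=t\in T$. Sums and dependent products and functions are as usual:
\begin{itemize}
\item $t=t'\in A+B$ iff $t,t'$ compute by $\comp$ to left injections of equal members of $A$, or to right injections of equal members of $B$;
\item $t=t'\in(x{:}A\times B(x))$ iff $t\comp\pair ab$ and $t'\comp\pair{a'}{b'}$ with $a=a'\in A$ and $b=b'\in B(a)$;
\item $f=f'\in(x{:}A\to B(x))$ iff $f\,a=f'a'\in B(a)$ whenever $a=a'\in A$.
\end{itemize}
A \emph{structure} $M$ over $\C$ consists of a type $M(D)$ and, for each relation symbol, a family of types indexed by tuples from $M(D)$ and respecting its equality. The type $M(A)$ of evidence for $A$ is obtained by interpreting $\wedge,\vee,\imp$ as $\times,+,\to$, the quantifiers as dependent types over $M(D)$, and $\False$ as the empty type.

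A closed term $e$ is \emph{uniform evidence} for a sentence $\psi$ if $e\in M(D)\to M(\psi)$ for every structure $M$ over $\C$. If there is such a term, $\psi$ is \emph{uniformly valid over} $\C$.
\end{definition}

The argument from $M(D)$ matches the convention that domains are inhabited. If $e$ lies in every $M(\psi)$, as in \cite{CB}, then $\lambda d.e$ is uniform evidence in our sense.

\begin{lemma}\label{lem:sound}
A provable sentence has uniform evidence that contains no tokens or operators and works over every system.
\end{lemma}
\begin{proof}
This is the usual induction on natural deductions. The extracted term sends equal evidence for the hypotheses, and equal values of the free variables, to equal evidence for the conclusion. Each rule needs only the closure of types under $\comp$, and the rule for $\False$ holds vacuously. Any free variables left in the deduction of a sentence receive the given member of $M(D)$.
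\end{proof}

\begin{definition}
A system $\U$ is \emph{full} if it is the union of a chain of extensions $(\U_\alpha)_{\alpha<\omega_1}$ with the following property. If $\C$ extends $\U_\alpha$ and $|\C|=|\U_\alpha|$, then $\U_{\alpha+1}$ extends a copy of $\C$ obtained by renaming the symbols that are not in $\U_\alpha$.
\end{definition}

The definition does not mention logic, and every system $\U_0$ has a full extension. Indeed, up to renaming the systems $\C$ in question form a set. Let $\U_{\alpha+1}$ be their union, with the new symbols kept disjoint, and take unions at limits.

\begin{theorem}\label{thm:main}
Let $\U$ be full. For every sentence $\psi$,
\[\psi\text{ is uniformly valid over }\U\quad\Longleftrightarrow\quad\vdash\psi .\]
\end{theorem}

\begin{corollary}
Let $\C$ be any system. A sentence is provable if and only if some term of $\C$ is uniform evidence for it over every extension of $\C$.
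\end{corollary}
\begin{proof}
Use Lemma~\ref{lem:sound} in one direction, and a full extension in the other.
\end{proof}

Call $M$ \emph{countable} if some closed term $\nu$ maps $M(D)$ injectively into a countable set of tokens. That is, $\nu\,a$ computes to a token in that set for each $a\in M(D)$, and two members are equal exactly when they give the same token. The \emph{double negation shift}, DNS, is the set of universal closures of the formulas $(\forall x.\neg\neg A)\imp\neg\neg\forall x.A$.

\begin{theorem}\label{thm:dns}
Let $\U$ be full. Some term belongs to $M(D)\to M(\psi)$ for all countable structures $M$ over $\U$ if and only if $\mathrm{DNS}\vdash\psi$.
\end{theorem}

\begin{theorem}\label{thm:prop}
Over any system, a propositional formula is uniformly valid if and only if it is provable. This holds intuitionistically, without the Fan Theorem.
\end{theorem}

\begin{theorem}\label{thm:fail}
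\begin{enumerate}
\item Suppose that the symbols of $\C$ can be numbered so that $\mapsto$ is a partial computable function. Then some sentence without $\False$ is uniformly valid over $\C$ and is not even classically provable.
\item Suppose that $\C$ has no guards, has countably many tokens including the numerals, and has a table $n\mapsto t_n$ for every sequence $(t_n)$ of closed terms. Then some unprovable sentence is uniformly valid over $\C$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:worlds} attaches canonical evidence and checkers to a theory. Section~\ref{sec:refute} shows how to enlarge the theory so that a given term fails its check. Section~\ref{sec:structure} does this for all terms and proves Theorem~\ref{thm:main}. The other theorems are proved in Sections~\ref{sec:variants} and~\ref{sec:fail}.

\section{Worlds and checkers}\label{sec:worlds}

\begin{definition}
A \emph{world} $w$ consists of the following data.
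\begin{enumerate}
\item A signature with relation symbols and a nonempty set of constants, called \emph{parameters}. Its sentences are the \emph{sentences of $w$}.
\item A consistent set $\Gamma_w$ of these sentences, closed under derivability.
\item A choice, for each disjunction in $\Gamma_w$, of a \emph{side} (left or right) whose disjunct is in $\Gamma_w$; for each $\exists x.B$ in $\Gamma_w$, of a parameter $d$ with $B(d)\in\Gamma_w$; and for each atomic sentence in $\Gamma_w$, of an arbitrary side.
\end{enumerate}
We write $w\le w'$ if all three components of $w'$ extend those of $w$. A world is \emph{maximal} if $A\in\Gamma_w$ or $\neg A\in\Gamma_w$ for each of its sentences $A$.
\end{definition}

The union of a nonempty chain of worlds is a world.

\begin{lemma}\label{lem:henkin}
Let $\Delta\nvdash G$, in a signature with $\kappa$ sentences. There is a world $w'$ with $\kappa$ sentences such that $\Delta\subseteq\Gamma_{w'}$ and $G\notin\Gamma_{w'}$. It is maximal if $G$ is $\False$. If $\Delta$ and its signature extend those of a world $w$, we may take $w'\ge w$ and prescribe the sides of the atomic sentences outside $\Gamma_w$.
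\end{lemma}
\begin{proof}
Add $\kappa$ parameters and list all sentences in order type $\kappa$. Starting from $\Delta$, add each sentence in turn if $G$ remains underivable. Together with $\exists x.B$, add $B(d)$ for a new parameter $d$ that has not yet occurred. The resulting set is maximal among those that do not derive $G$. It is therefore closed under derivability and contains a disjunct of each of its disjunctions. If $G$ is $\False$, it derives the negation of each sentence it omits. Keep the choices of $w$ and make the remaining ones as desired.
\end{proof}

Until the end of Section~\ref{sec:refute}, fix a system $\B$ and a world $w^-$, whose parameters and sentences we call \emph{old}. We allow $w^-$ to be absent, in which case nothing is old. We assume that each old parameter $d$ is a token of $\B$ and comes with an operator $F_d$ of $\B$, and that each old sentence $A$ has its own token $\code A$ in $\B$.

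\begin{definition}\label{def:system}
For a world $w\ge w^-$ we define an extension $\B[w]$ of $\B$. Its new tokens are the new parameters and a token $\code A$ for each new sentence. For every parameter put $\hat d=\pair d{F_d}$. By recursion on $A$, define the \emph{canonical evidence} $c_A$ for $A\in\Gamma_w$, and the \emph{checker} $\ck_A$ for every sentence $A$ of $w$:
\[
\begin{array}{l|l|l}
A & c_A & \ck_A\\ \hline
\False & & \lambda u.\Omega\\
\text{atomic, not in }\Gamma_w & & \lambda u.\Omega\\
\text{atomic, left side} & \inl I & \lambda u.\decide(u;x.I;y.\Omega)\\
\text{atomic, right side} & \inr I & \lambda u.\decide(u;x.\Omega;y.I)\\
B\wedge C & \pair{c_B}{c_C} & \lambda u.(\ck_B(\fst u);\ck_C(\snd u))\\
B\vee C & \inl c_B\text{ or }\inr c_C & \lambda u.\decide(u;x.\ck_B\,x;y.\ck_C\,y)\\
B\imp C,\ B\in\Gamma_w & g_A & \lambda u.\ck_C(u\,c_B)\\
B\imp C,\ B\notin\Gamma_w & g_A & \lambda u.I\\
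\exists x.B & \pair{\hat d}{c_{B(d)}} & \lambda u.\sigma_A\,(\fst(\fst u))\,(\snd u)\\
\forall x.B & \lambda z.\tau_A\,(\fst z)\,(\snd z) & \gamma_A
\end{array}
\]
Sides and witnesses are the ones chosen by $w$. The following operators are all new, even when $A$ is old.
\begin{enumerate}
\item For $A=(B\imp C)\in\Gamma_w$, the guard $g_A$ has the one probe $\ck_B$. Its body is $c_C$ if $C\in\Gamma_w$, and $I$ otherwise.
\item For $A=(\forall x.B)\in\Gamma_w$, the table $\tau_A$ sends each parameter $d$ to $\lambda f.c_{B(d)}$. Its default is $\lambda f.f\,\code A$.
\item For a new parameter $d$, the table $F_d$ sends $\code{\forall x.B}$ to $c_{B(d)}$ for each $(\forall x.B)\in\Gamma_{w^-}$. Its default is $\Omega$.
\item For each $A=\forall x.B$, the guard $\gamma_A$ has the probes $\lambda u.\ck_{B(d)}(u\,\hat d)$ for all parameters $d$. Its body is $I$.
\item For each $A=\exists x.B$, the table $\sigma_A$ sends each parameter $d$ to $\ck_{B(d)}$ and every other token of $\B[w]$ to $\Omega$. Its default is $\lambda y.I$.
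\end{enumerate}
\end{definition}

The defaults of $\tau_A$ and $\sigma_A$ are there for elements of the domain that will be created after $\B[w]$ has been fixed.

If $w\le W$, then every term of $\B[w]$ is a term of $\B[W]$, and $c_A$ is the same term in both for $A\in\Gamma_w$. The checkers and the definitions of the new operators may change. The next lemma isolates the steps that do not change.

\begin{definition}
A \emph{$w$-term} is a closed term of $\B[w]$ in which none of the new operators $\gamma_A,\sigma_A$ is written. In particular $c_A$, $\hat d$ and the closed terms of $\B$ are $w$-terms. A \emph{$w$-call with argument $u$ and goal $B$} is a $w$-term $E[g_{B\imp C}\,u]$ with $B\notin\Gamma_w$.
\end{definition}

\begin{lemma}\label{lem:stable}
Let $w\le W$, and let $t$ be a $w$-term that is not a $w$-call. Then $t\mapsto t'$ in $\B[W]$ if and only if $t\mapsto t'$ in $\B[w]$, and in that case $t'$ is a $w$-term.
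\end{lemma}
\begin{proof}
Only steps that use an operator need attention. An operator of $\B$ has the same definition in both systems and returns a term of $\B$. In a step $g_{B\imp C}\,u$ we have $B\in\Gamma_w$, hence $C\in\Gamma_w$, and the body is $c_C$ in both systems. A token occurring in $t$ is a parameter of $W$ only if it is a parameter of $w$, so $\tau_A$ returns the same $w$-term in both. Finally, the entries of $F_d$ are the same $w$-terms in both, because $\Gamma_{w^-}\subseteq\Gamma_w$.
\end{proof}

\section{Refutation of evidence}\label{sec:refute}

Each convergent term $t$ has an ordinal \emph{height} $h(t)$. Values have height $0$. If $t\mapsto t'$, then $h(t)$ is the least ordinal above $h(t')$ and above the heights of the terms $p\,a$ that justify the step. If $s$ is not a value, then $E[s]$ has a step exactly when $s$ does, with the same justification. By induction on the height, it follows that if $E[s]$ converges then $s$ converges and $h(s)\le h(E[s])$.

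\begin{definition}
Let $s$ be a $w$-term. Reduce $s$ in $\B[w]$, paying no attention to justification. The first value or $w$-call that is reached, if there is one, is the \emph{outcome} of $s$ in $w$.
\end{definition}

\begin{lemma}\label{lem:outcome}
Let $w\le W$, let $s$ be a $w$-term, and suppose that $E[s]$ converges in $\B[W]$. Then $s$ has an outcome in $w$, and the following hold in $\B[W]$.
\begin{enumerate}
\item If the outcome is a value $v$, then $E[v]$ converges and $h(E[v])\le h(E[s])$.
\item If it is a $w$-call with argument $u$ and goal $B$, then $\ck_B\,u$ converges and $h(\ck_B\,u)<h(E[s])$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:stable}, until an outcome is reached the steps of $s$ in $\B[w]$ are the first steps of $E[s]$ in $\B[W]$. That reduction is finite and does not get stuck, so an outcome is reached. Heights decrease along the reduction. At a $w$-call, the next step is justified by the convergence of $\ck_B\,u$.
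\end{proof}

\begin{lemma}\label{lem:refute}
Let $w\ge w^-$ be a world, $t$ a $w$-term, and $G$ a sentence of $w$ that is not in $\Gamma_w$. There is a world $w^+\ge w$, with as many sentences as $w$, such that $\ck_G\,t$ diverges in $\B[W]$ for every $W\ge w^+$.
\end{lemma}
\begin{proof}
We build a finite or infinite sequence of triples that satisfy the hypotheses of the lemma, beginning with the given one. The successor of $(w,t,G)$ is determined as follows. New worlds are supplied by Lemma~\ref{lem:henkin}.
\begin{enumerate}
\item $G=B\wedge C$. If $B\notin\Gamma_w$, continue with $(w,\fst t,B)$. Otherwise $C\notin\Gamma_w$, and we continue with $(w,\snd t,C)$.
\item $G=B\imp C$. Since $\Gamma_w,B\nvdash C$, there is $w'\ge w$ with $B\in\Gamma_{w'}$ and $C\notin\Gamma_{w'}$. Continue with $(w',t\,c_B,C)$.
\item $G=\forall x.B$. For a fresh parameter $d$ we have $\Gamma_w\nvdash B(d)$. Take $w'\ge w$ with $B(d)\notin\Gamma_{w'}$, and continue with $(w',t\,\hat d,B(d))$.
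\item $G$ is atomic, a disjunction or existential. Let $s$ be $t$ in the first two cases and $\fst(\fst t)$ in the third, and consider the outcome of $s$ in $w$.
\begin{enumerate}
\item If it is a $w$-call with argument $u$ and goal $B$, continue with $(w,u,B)$.
\item If $G=B\vee C$ and it is $\inl a$ or $\inr a$, continue with $(w,a,B)$ or $(w,a,C)$ respectively.
\item If $G=\exists x.B$ and it is a parameter $d$, continue with $(w,\snd t,B(d))$.
\item If $G$ is atomic and consistent with $\Gamma_w$, and the outcome is a value $v$, pass to a last world whose theory contains $G$, and stop. Give $G$ the left side if $v$ is a right injection, and the right side otherwise.
\end{enumerate}
\end{enumerate}
In all other situations, stop. Let $w^+$ be the union of the worlds produced, and let $W\ge w^+$. We claim that in $\B[W]$ the following holds for every triple $(w,t,G)$ of the sequence:
\begin{quote}
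$(*)$\quad If $\ck_G\,t$ converges, then the triple has a successor $(w',t',G')$, and $\ck_{G'}\,t'$ converges with smaller height.
\end{quote}
Ordinals cannot decrease forever, so $(*)$ proves the lemma.

In case 1, $\ck_G\,t$ steps to $(\ck_B(\fst t);\ck_C(\snd t))$. This term has $\ck_B(\fst t)$ in an evaluation context, and it later reduces to $\ck_C(\snd t)$. In case 2 we have $B\in\Gamma_W$, so $\ck_G\,t$ steps to $\ck_C(t\,c_B)$. In case 3 the checker is the guard $\gamma_G$, and one of its probes, applied to $t$, steps to $\ck_{B(d)}(t\,\hat d)$.

If $G$ is $\False$, or is atomic and outside $\Gamma_W$, then $\ck_G\,t$ diverges and there is nothing to prove. In the rest of case 4, $\ck_G\,t$ steps to a term $E[s]$, and Lemma~\ref{lem:outcome} applies. If the outcome is a $w$-call, that lemma gives $(*)$. Suppose that it is a value $v$, so that $E[v]$ converges with height below that of $\ck_G\,t$.
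\begin{itemize}
\item If $G$ is a disjunction, $v$ must be an injection, and $E[v]\mapsto\ck_{G'}\,t'$.
\item If $G=\exists x.B$, then $E[v]=\sigma_G\,v\,(\snd t)$. So $v$ is a token of $\B[w]$ that $\sigma_G$ does not send to $\Omega$. It is therefore a parameter of $w$, and $E[v]\mapsto\ck_{B(v)}(\snd t)$.
\item If $G$ is atomic and in $\Gamma_W$, then it was consistent with $\Gamma_w$, and its side was chosen in 4(d) so that $E[v]$ diverges. This case does not occur.\qedhere
\end{itemize}
\end{proof}

\section{Construction of the structure}\label{sec:structure}

Let $\U=\bigcup_{\alpha<\omega_1}\U_\alpha$ be full. Fix one representative of each unprovable sentence, up to renaming of relation symbols. There are countably many. A \emph{copy} of a sentence is the result of such a renaming.

We define an increasing chain of maximal worlds $W_\alpha$. At stage $\alpha$ we use the previous two sections with $\B=\U_\alpha$ and $w^-=\bigcup_{\beta<\alpha}W_\beta$. Start from $w^-$, or from any countable world if $\alpha=0$. Perform the following tasks in some well-order, enlarging the current world $w$ at each task and taking unions at limits.
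\begin{enumerate}
\item For each closed term $t$ of $\U_\alpha$ and each old sentence $A$: if $A\notin\Gamma_w$, apply Lemma~\ref{lem:refute} to $t$ and $A$.
\item For each closed term $e$ of $\U_\alpha$ and each unprovable $\psi$: take a copy $\psi'$ whose relation symbols are new to $w$, and enlarge $w$ to a world that has these symbols and whose theory omits $\psi'$. Then apply Lemma~\ref{lem:refute} to $e\,\hat d$ and $\psi'$, for some parameter $d$.
\end{enumerate}
The second task requires $\Gamma_w\nvdash\psi'$. We use the interpolation theorem for iFOL \cite{Sch}: if $\varphi\vdash\psi'$, there is a $\chi$ with $\varphi\vdash\chi$ and $\chi\vdash\psi'$ whose relation symbols occur in both $\varphi$ and $\psi'$. If $\varphi\in\Gamma_w$, then $\chi$ has no relation symbols, so it is equivalent to $\False$ or to $\neg\False$. The first contradicts the consistency of $\Gamma_w$, and the second the unprovability of $\psi$.

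When the tasks are finished, extend the current world to a maximal world $W_\alpha$. There are $|\U_\alpha|$ tasks, and each adds at most $|\U_\alpha|$ sentences. Hence $|\U_\alpha[W_\alpha]|=|\U_\alpha|$. By fullness we may rename the new symbols so that $\U_{\alpha+1}$ extends $\U_\alpha[W_\alpha]$. This provides the tokens and the operators $F_d$ that later stages assume.

Write $\Gamma_\alpha$ for the theory of $W_\alpha$, and $c^\alpha_A$ and $\ck^\alpha_A$ for the terms of Definition~\ref{def:system} at stage $\alpha$. By maximality, if $A$ is a sentence of $W_\alpha$ and $\beta>\alpha$, then $A\in\Gamma_\alpha$ iff $A\in\Gamma_\beta$.

\begin{definition}\label{def:M}
The structure $M$ over $\U$ interprets the relation symbols of all stages. Two terms are equal in $M(D)$ if they compute by $\comp$ to the same value $\hat d$, where $d$ is a parameter of some stage. We interpret $d$ by $\hat d$. If an atomic sentence $P$ is in no $\Gamma_\alpha$, then $M(P)$ is empty. Otherwise $M(P)$ consists of the terms that compute to an injection on the side of $P$, and all its members are equal.
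\end{definition}

\begin{lemma}\label{lem:truth}
For every $\alpha$ and every sentence $A$ of $W_\alpha$:
\begin{enumerate}
\item[(a)] if $A\in\Gamma_\alpha$, then $c^\alpha_A\in M(A)$;
\item[(b)] if $t\in M(A)$, then $\ck^\alpha_A\,t$ converges;
\item[(c)] if $M(A)$ is nonempty, then $A\in\Gamma_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the size of $A$, for all $\alpha$ at once.

First, (c) for $A$ follows from (b) for $A$. Let $t\in M(A)$, and choose $\beta>\alpha$ such that $t$ is a term of $\U_\beta$. If $A\notin\Gamma_\alpha$, then $A\notin\Gamma_\beta$. A task of the first kind at stage $\beta$ then made $\ck^\beta_A\,t$ diverge, contrary to (b).

Parts (a) and (b) are immediate for $\False$ and atomic sentences. For $\wedge$ and $\vee$ they follow directly from the induction hypothesis.

\emph{Case $A=B\imp C$.} For (a), let $u\in M(B)$. By (c), $B\in\Gamma_\alpha$, and so $C\in\Gamma_\alpha$. By (b), $\ck^\alpha_B\,u$ converges. Hence $c^\alpha_A\,u\comp c^\alpha_C\in M(C)$. The result does not depend on $u$, so equality is respected. For (b), let $t\in M(A)$. If $B\notin\Gamma_\alpha$, the checker converges on every term. Otherwise $c^\alpha_B\in M(B)$, so $t\,c^\alpha_B\in M(C)$ and $\ck^\alpha_C(t\,c^\alpha_B)$ converges.

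\emph{Case $A=\forall x.B$.} For (a), let $z\comp\hat d$. If $d$ is a parameter of $W_\alpha$, then $c^\alpha_A\,z\comp c^\alpha_{B(d)}$. Otherwise $d$ is new at some stage $\beta>\alpha$, at which $A$ belongs to the old theory. The default of $\tau_A$ then gives
\[c^\alpha_A\,z\ \comp\ (\snd z)\,\code A\ \comp\ F_d\,\code A\ \comp\ c^\beta_{B(d)} .\]
In both cases the result is in $M(B(d))$ and depends only on $d$. For (b), let $t\in M(A)$. Then $t\,\hat d\in M(B(d))$ for every parameter $d$ of $W_\alpha$, so every probe of $\gamma_A$ converges on $t$.

\emph{Case $A=\exists x.B$.} Part (a) follows from the induction hypothesis for the chosen witness. For (b), let $t\in M(A)$. Then $\fst t\comp\hat d$ for some $d$, and $\snd t\in M(B(d))$. If $d$ is a parameter of $W_\alpha$, then $\ck^\alpha_A\,t\comp\ck^\alpha_{B(d)}(\snd t)$, which converges. Otherwise $d$ is not a token of $\U_\alpha[W_\alpha]$, the default of $\sigma_A$ applies, and $\ck^\alpha_A\,t\comp I$.
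\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is Lemma~\ref{lem:sound}. For the other, let $\psi$ be unprovable and let $e$ be any closed term of $\U$, say of $\U_\alpha$. A task of the second kind at stage $\alpha$ produced a copy $\psi'$ and a parameter $d$ such that $\ck^\alpha_{\psi'}(e\,\hat d)$ diverges. By Lemma~\ref{lem:truth}(b), $e\,\hat d\notin M(\psi')$, although $\hat d\in M(D)$. Interpreting the symbols of $\psi$ as $M$ interprets those of $\psi'$, we obtain a structure which shows that $e$ is not uniform evidence for $\psi$.
\end{proof}

\section{Countable structures and propositional logic}\label{sec:variants}

For the next two theorems one stage suffices, because part (c) of Lemma~\ref{lem:truth} can be proved directly. We use Glivenko's theorem for DNS \cite{Gab}: a set of sentences that is intuitionistically consistent with DNS is classically consistent.

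\begin{proof}[Proof of Theorem~\ref{thm:dns}]
Let $M$ be countable, as witnessed by $\nu$, and suppose that $M(\forall x.\neg\neg A)$ is nonempty. Then $M(A(a))$ is nonempty for every $a\in M(D)$. For each token $k$ in the range of $\nu$, choose a member $p_k$ of the corresponding type. These countably many tokens and terms lie in one $\U_\alpha$, so by fullness $\U$ has a table $\tau$ with $\tau[k]=p_k$. Now $\lambda a.\tau(\nu\,a)\in M(\forall x.A)$. Hence $M(\neg\forall x.A)$ is empty, and all terms are equal in $M(\neg\neg\forall x.A)$. So each sentence of DNS has evidence, independent of $M$, that ignores its arguments. With Lemma~\ref{lem:sound} this proves one direction.

Suppose now that $\mathrm{DNS}\nvdash\psi$, and let $e$ be a closed term of $\U_\alpha$. Take $\B=\U_\alpha$, with nothing old. Choose a countable world $w$, with the relation symbols of $\psi$, such that $\mathrm{DNS}\subseteq\Gamma_w$ and $\psi\notin\Gamma_w$. Apply Lemma~\ref{lem:refute} to $e\,\hat d$ and $\psi$, for some parameter $d$. The theory of $w^+$ is classically consistent. It therefore extends to a countable complete classical theory with witnesses, and this gives a world $W\ge w^+$. By fullness we may assume that $\U$ extends $\B[W]$.

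Define $M$ from the single world $W$ as in Definition~\ref{def:M}. It is countable, with $\nu=\lambda z.\fst z$. Lemma~\ref{lem:truth} holds for $W$, with the same proofs of (a) and (b) and with the following proof of (c). Let $t\in M(A)$. The cases of atomic sentences, $\False$, $\wedge$, $\vee$ and $\exists$ are immediate by induction. Let $A=B\imp C$. If $B\notin\Gamma_W$, then $\Gamma_W\vdash\neg B$. If $B\in\Gamma_W$, then $t\,c_B\in M(C)$ by (a), and so $C\in\Gamma_W$. In both cases $A\in\Gamma_W$. If $A=\forall x.B$, then every instance of $B$ is in $\Gamma_W$. So $\exists x.\neg B$ has no witness, and $A\in\Gamma_W$.

Since $\ck_\psi(e\,\hat d)$ diverges, (b) gives $e\,\hat d\notin M(\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
Let $e$ be uniform evidence for the propositional formula $\psi$ over $\C$, and let $S$ be the set of subformulas of $\psi$. We repeat Sections~\ref{sec:worlds} and~\ref{sec:refute} inside $S$, with $\B=\C$ and nothing old. A world now has no parameters. Its theory is a consistent subset of $S$ that contains every member of $S$ that it derives, and sides are chosen as before. It is maximal if its theory is a maximal consistent subset of $S$. Propositional derivability is decidable, so we can list the finitely many worlds, and the proof of Lemma~\ref{lem:henkin} is a finite computation.

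The only new symbols needed are the guards $g_A$, each of which has one probe. For a maximal world $W$, define $t^W$ by replacing recursively each new guard in $t$, with probe $p$ and body $b$, by $\lambda u.(p^W u;b^W)$. Then $t^W$ is a term of $\C$. Let $M_W$ be the structure over $\C$ whose atomic types are read off from $W$ as in Definition~\ref{def:M}, and whose domain is the type in which all closed terms are equal. Lemma~\ref{lem:truth} holds for $M_W$ and the terms $c_A^W$ and $\ck_A^W$, with (c) proved as in the preceding proof. Hence $(\ck_\psi(e\,I))^W$ converges for each maximal $W$. Let $N$ bound the numbers of steps in these finitely many reductions.

Suppose that $\psi$ is unprovable. Choose $w_0$ with $\psi\notin\Gamma_{w_0}$, and build triples $(w_n,t_n,G_n)$ as in Lemma~\ref{lem:refute}, starting from $(w_0,e\,I,\psi)$. We show by induction that the $n$th triple can be computed and that, for every maximal $W\ge w_n$, the term $(\ck_{G_n}t_n)^W$ reduces to a value in at most $N-n$ steps.

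The inductive step is the proof of $(*)$, with the number of steps in place of the height. Only Lemma~\ref{lem:outcome} must be reconsidered. Suppose that $s$ is a $w$-term and that $s^W$ reduces to a value. Before an outcome is reached, each step of $s$ is matched by the same step of $s^W$, with one exception. A step $g_{B\imp C}\,u\mapsto c_C$ is matched by a $\beta$-step, the reduction of $(\ck_B\,u)^W$ to a value, and a \textbf{let} step. So the outcome of $s$ is found within the given number of steps. If it is a $w$-call with argument $u$ and goal $B$, then the reduction of $(\ck_B\,u)^W$ is a proper part of that of $s^W$. This is what $(*)$ needs. Every world, including the last world of 4(d), lies below a maximal one, so the sequence does not stop.

Taking $n=N+1$ gives a contradiction. Since provability is decidable, $\psi$ is provable. Every search in this argument is bounded, so the argument is intuitionistic.
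\end{proof}

\section{Incomplete computation systems}\label{sec:fail}

\begin{proof}[Proof of Theorem~\ref{thm:fail}(1)]
Myers \cite{Myers} constructed a finite set $T$ of Wang tiles that tiles the plane but admits no computable tiling $\mathbb Z^2\to T$. Take binary relation symbols $S$ and $P_r$ for $r\in T$, and a nullary symbol $Q$. Let $H$ be the conjunction of
\[\forall x.\exists y.S(x,y),\qquad\forall x.\exists y.S(y,x),\qquad\forall x,y.\bigvee_{r\in T}P_r(x,y),\]
the sentences
\[\forall x,x',y.\ S(x,x')\wedge P_r(x,y)\wedge P_{r'}(x',y)\imp Q\]
for all $r,r'$ that do not match horizontally, and the corresponding sentences for the second coordinate. A tiling gives a classical model of $H$ on $\mathbb Z$ with $Q$ false. So $H\imp Q$ is not classically provable.

Consider the following program, which can be written in the pure calculus. It receives $d_0\in M(D)$ and $h\in M(H)$. From the first two conjuncts it computes elements $d_i$, for $i\in\mathbb Z$, with evidence for $S(d_i,d_{i+1})$. From the third it computes a tile $r(i,j)$ with evidence for $P_{r(i,j)}(d_i,d_j)$. It searches for two adjacent tiles that do not match, and applies the corresponding conjunct to obtain evidence for $Q$.

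Since $d_0$ and $h$ are closed terms and $\mapsto$ is computable, the function $r$ is computable. It is therefore not a tiling, and the search ends. Equal inputs give the same tiles and hence equal outputs. So the program is uniform evidence for $H\imp Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}(2)]
Let $H$ be the conjunction of
\begin{gather*}
\forall x,y.\,(R(x,y)\vee\neg R(x,y)),\qquad\forall x.R(x,x),\\
\forall x,y.\,(R(x,y)\wedge P(y)\imp P(x)),\qquad\forall x.\neg\neg P(x).
\end{gather*}
The sentence $H\imp\neg\neg\forall x.P(x)$ is unprovable. It fails in the Kripke model with nodes $0<1<\cdots$ and constant domain $\mathbb N$ in which $R$ is equality and $P(k)$ holds at $n$ iff $k<n$.

We show that $M(\forall x.P(x))$ is nonempty whenever $M(D)$ and $M(H)$ are. It follows that $\lambda d.\lambda h.I$ is uniform evidence. Let $q$ be evidence for the first conjunct. By the second conjunct, $q\,a\,a$ computes to a left injection for each $a\in M(D)$.

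Enumerate the tokens and fix $N$. Write $t\sim^N_0t'$ if $t$ and $t'$ become identical when the names of all tables are erased. Write $t\sim^N_{m+1}t'$ if, in addition, $\tau[k]\sim^N_m\tau'[k]$ whenever $\tau,\tau'$ occupy corresponding positions and $k$ is among the first $N$ tokens. By induction on $m$, the relation $\sim^N_m$ has countably many classes and is refined by $\sim^N_{m+1}$. Suppose that $t\sim^N_{m+1}t'$ and that $t\mapsto s$ by a step that looks up no token beyond the first $N$. Then $t'\mapsto s'$ for some $s'\sim^N_m s$.

For each $N$ and each class of $\sim^N_N$ that meets $M(D)$, choose a member of $M(D)$ in that class. List the chosen terms as $d_0,d_1,\dots$. Given $a\in M(D)$, take $N$ so large that $q\,a\,a$ reaches its value within $N$ steps and looks up only the first $N$ tokens. Some $d_n$ satisfies $d_n\sim^N_N a$, and then $q\,a\,d_n$ also computes to a left injection.

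By the last conjunct we can choose $p_n\in M(P(d_n))$ for each $n$. The system has tables for $n\mapsto n+1$, $n\mapsto d_n$ and $n\mapsto p_n$. So there is a term that, given $a$, finds the least $n$ for which $q\,a\,d_n$ is a left injection, and applies the third conjunct to the resulting evidence for $R(a,d_n)$ and to $p_n$. Equal arguments give the same $n$ and equal results. This term belongs to $M(\forall x.P(x))$.
\end{proof}

\section{Observations and Corollaries}

Theorem~\ref{thm:main} also determines what happens when uniformity is dropped.

\begin{corollary}
Over a full system, $\psi$ has evidence in every structure with an inhabited domain if and only if $\vdash\neg\neg\psi$.
\end{corollary}
\begin{proof}
The type $M(\neg\neg\psi)$ is nonempty exactly when $M(\psi)$ is, and then all terms are equal in it. So the first condition says that $\neg\neg\psi$ is uniformly valid.
\end{proof}

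\begin{observation}
Every countable system has a countable extension over which iFOL is complete. In Section~\ref{sec:structure}, define $\U_{n+1}$ to be $\U_n[W_n]$ and stop after $\omega$ stages. Fullness was used there only to accommodate these particular extensions.
\end{observation}

\begin{observation}\label{obs:mp}
Completeness with empty falsity, over any system, implies Markov's Principle for Turing machines. This is the argument of G\"odel and Kreisel \cite{Kre}. The standard reduction of the halting problem assigns to a machine $m$ a sentence $\varphi_m$ such that $\vdash\neg\varphi_m$ iff $m$ halts. Suppose it is impossible that $m$ does not halt. By Lemma~\ref{lem:sound}, $M(\varphi_m)$ is then empty in every structure with an inhabited domain. So $\neg\varphi_m$ is uniformly valid, and completeness yields that $m$ halts.
\end{observation}

\begin{thebibliography}{99}
\bibitem{Bar} P. Barenbaum. Verifiers and generators: epistemic semantics for intuitionistic logic. arXiv:2605.16157, 2026.
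\bibitem{BS} U. Berger and H. Schwichtenberg. An inverse of the evaluation functional for typed $\lambda$-calculus. In \emph{Proc. LICS}, 1991.
\bibitem{CB} R. Constable and M. Bickford. Intuitionistic completeness of first-order logic. arXiv:1110.1614, 2011. A later version appeared in \emph{Ann. Pure Appl. Logic} 165 (2014). Our references are to the arXiv text.
\bibitem{Gab} D. M. Gabbay. Applications of trees to intermediate logics. \emph{J. Symbolic Logic} 37 (1972), 135--138.
\bibitem{Howe} D. J. Howe. On computational open-endedness in Martin-L\"of's type theory. In \emph{Proc. LICS}, 1991.
\bibitem{Kre} G. Kreisel. On weak completeness of intuitionistic predicate logic. \emph{J. Symbolic Logic} 27 (1962), 139--158.
\bibitem{Lau} H. L\"auchli. An abstract notion of realizability for which intuitionistic predicate calculus is complete. In \emph{Intuitionism and Proof Theory}, North-Holland, 1970, 227--234.
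\bibitem{Myers} D. Myers. Nonrecursive tilings of the plane. II. \emph{J. Symbolic Logic} 39 (1974), 286--294.
\bibitem{OV} A. Onoprienko and N. Vereshchagin. Arithmetical and set-theoretic semantics of the logic of problems and propositions. arXiv:2611.18300, 2026.
\bibitem{vO} J. van Oosten. A semantical proof of De Jongh's theorem. \emph{Arch. Math. Logic} 31 (1991), 105--114.
\bibitem{Pass} R. Passmann. The first-order logic of CZF is intuitionistic first-order logic. arXiv:2112.00486, 2021.
\bibitem{Plisko} V. E. Plisko. The nonarithmeticity of the class of realizable predicate formulas. \emph{Math. USSR Izvestiya} 11 (1977), 453--471.
\bibitem{Rose} G. F. Rose. Propositional calculus and realizability. \emph{Trans. Amer. Math. Soc.} 75 (1953), 1--19.
\bibitem{Sch} K. Sch\"utte. Der Interpolationssatz der intuitionistischen Pr\"adikatenlogik. \emph{Math. Ann.} 148 (1962), 192--200.
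\end{thebibliography}

\end{document}
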